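# Period finding with unreliable multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A circuit with $n_p$ error locations is usually taken to need an error rate of about $1/n_p$. Devitt, Fowler and Hollenberg found by simulation that a faint signal from Shor's period finding subroutine survives a number of errors that grows with the length $L$ of the modulus. We give a subroutine that absorbs $\Theta(L)$ errors per run and still succeeds with probability $0.99$. It uses $O(L)$ ordinary modular multiplications on unencoded qubits, and each of them may fail arbitrarily with a small constant probability. With fast arithmetic it tolerates an error rate of order $1/(L\log^2L\log\log L)$. The best earlier rate for factoring general integers without encoding was about $L^{-3/2}$. We also prove that the standard circuit, with its ancillas reset between multiplications, has no such tolerance: on typical inputs its success probability decays exponentially in the expected number of errors.

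## 1 Introduction

The quantum part of Shor's algorithm [1] is the quantum period finding (QPF) subroutine. If it runs on $Q$ qubits for $K$ time steps, it has $n_p=KQ$ locations at which an error can occur. Requiring most runs to be free of errors limits the error rate to $p\approx1/n_p$.

Devitt, Fowler and Hollenberg [2] tested this rule by simulation for moduli of $L=5,\dots,8$ bits. They found evidence that the output remains distinguishable from noise up to $p=P(L)/n_p$, with $P(L)$ at least linear. However, the peaks were then so low that exponentially many runs would be needed to see them. They concluded that a useful computation should contain no errors.

Later numerical work has counted harmless error locations [3]. Cai [4] and Cai and Young [5] rigorously determined the tolerable noise in the rotation angles of the Fourier transform. Liu [6] showed that one layer of depolarising noise on the control register removes the peaks. These proofs assume perfect modular arithmetic, although the arithmetic contains nearly all the locations.

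Improvements in the tolerable error rate have come from shortening each run. Up to logarithms, Shor's circuit with fast multiplication needs $p\approx L^{-2}$. Regev's algorithm [7], with the robust post-processing of Ragavan and Vaikuntanathan [8], needs $p\approx L^{-3/2}$. This is the best rate we know of for general integers. The smaller Jacobi circuit [9] applies only to integers with a square factor.

Encoding the qubits allows a constant physical error rate [10], even without fresh qubits during the computation [11], and we do not improve on those theorems. Our question is that of [2] and [8]: how reliable must the components be on which the arithmetic acts directly? They may be bare qubits or the logical qubits of a code.

We prove the following.

- **The $1/n_p$ rule is nearly exact for the standard circuit.** With errors at all locations, the probability of an output near a peak is $\exp(-\Theta(pn_p))$, under the hypotheses of Theorem 1.
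- **It is not a limit for period finding.** A different subroutine, also with $O(L)$ multiplications, succeeds when each multiplication fails arbitrarily with a small constant probability (Theorem 2). This is our main result.
- **The required precision falls from $L^{-3/2}$ to $L^{-1}$**, up to logarithms. On a linear nearest neighbour (LNN) array, a rate of order $L/n_p$ is tolerated with $n_p=O(L^4)$, the same order as in [2] (Corollary 7).

The construction rests on one observation. The work register only has to remember a character of $\mathbb Z_N^*$. This is a classical label, and it can be copied and compared without being learned. We therefore protect it by von Neumann's multiplexing [12].

Several ingredients are known. The eigenvalue approach and the joining of coarse phase estimates are due to Kitaev [13]. The copying of Fourier and character states appears in [14, 15], and Jones [16] distils Fourier states by comparing copies. Storing a residue together with its inverse is from [8], obtaining the inverse by measuring a product is from [17], and random exponents are used for phase estimation in [18]. What is new here is their combination into a subroutine with a constant fault threshold, and its analysis.

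Section 2 recalls the standard subroutine and Section 3 defines the error models. Section 4 treats the standard circuit and Section 5 the new one. Section 6 derives the required component precision.

## 2 Shor's algorithm

Let $N$ be odd with $2^{L-1}<N<2^L$. Let $G=\mathbb Z_N^*$, and let $x\in G$ have order $r$.

The circuits simulated in [2] are those of [19, 20]. They use one master qubit and an $L$-qubit work register that starts in $|1\rangle$, and they perform steps $t=2L-1,\dots,0$. In step $t$ the master qubit is prepared in $|+\rangle$ and controls a multiplication $U$ by $x^{2^t}$. It is then rotated by an angle fixed by earlier outcomes and measured in the $X$ basis. The two outcomes have Kraus operators $(1\pm\bar\omega U)/2$ for some phase $\omega$.

The outcomes are the bits of an integer $j$, least significant first. Without errors, $j$ is a nearest integer to one of the peaks $c\,2^{2L}/r$ with probability at least $4/\pi^2$ [21]. Continued fractions then give $c/r$.

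We call $j$ *useful* if
$$|j-c\,2^{2L}/r|<2^{L/2}\quad\text{for some integer }c,$$
and write $s$ for the probability of a useful output. This includes every output counted as useful in [2], and it allows for an extensive classical search around $j$.

## 3 Error models and analysis

**The discrete model.** This is the model of [2]. Circuits consist of one- and two-qubit gates, measurements and resets. After every time step, each qubit in use, idle or not, independently suffers $X$, $XZ$ or $Z$ with probability $p/3$ each. The expected number of errors is $\mu=pn_p$.

Classical computation is exact and takes no time steps. This convention matters in Section 5, where a modular inverse is computed classically while quantum registers wait. It is unnecessary if errors are attached only to gates.

**The block model.** The circuit is divided into blocks. A random set $\mathcal F$ of blocks is faulty, and the others are *sound*. The set $\mathcal F$ is independent of the algorithm's random choices and satisfies
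$$\Pr[S\subseteq\mathcal F]\le q^{|S|}\quad\text{for every set $S$ of blocks.}$$
A faulty block is replaced by an arbitrary channel from its inputs to its quantum and classical outputs. These channels may depend on $\mathcal F$, $N$ and $x$, and they may share a quantum memory. Faults are not announced. Every block uses freshly reset ancillas, and discarded qubits are traced out.

If each block has a fixed number of locations, at most $V$, then the discrete model is a special case of the block model with $q=pV$.

## 4 Stability of the standard circuit

Let each step have $V$ locations, so that $n_p=2LV$. We assume that the ancillas are reset between steps, which the simulations in [2] do not do. We need two properties of the multiplier by $a$, for a constant $0<\eta\le1$.

**(a)** Without errors, it is the identity when the master qubit is $0$. When the master qubit is $1$, it maps $|y,0\rangle$ to $|ay\bmod N,0\rangle$ for $y<N$. For $y\ge N$ it leaves the ancillas orthogonal to $|0\rangle$.

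**(b)** For each work qubit $i$, there are at least $\eta V/L$ locations on that qubit where a $Z$ error is equivalent to $Z_i$ applied before the step. There are also at least $\eta V$ locations where an $X$ error is equivalent to some $X_i$ applied before the step.

Beauregard's multiplier [19] with exact rotations has both properties. In its first half the work qubits control $L$ modular additions, one after another. A $Z$ error between additions commutes back to the start, and so does an $X$ error on a qubit that has not yet been used. These are constant fractions of all locations. When the master qubit is $1$, the work register ends as $ay\bmod N$ even for $y\ge N$. The state $|ay\bmod N,0\rangle$ is already the image of $|y-N,0\rangle$, so unitarity gives the last part of (a).

**Theorem 1.** *Let $N=N_1N_2$ for distinct primes $N_1,N_2>2^{L/3}$, both congruent to $3$ modulo $4$, with $L\ge10$. Assume (a), (b) and $p\le1/V$. In the discrete model, for all but a fraction $O(L2^{-2L/15})$ of the bases $x\in G$,*
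$$\frac4{\pi^2}\,e^{-2\mu}\le s\le\exp(-10^{-6}\eta\mu).$$

*Proof.* The lower bound is the contribution of error-free runs. For the upper bound, we show that many steps have only one acceptable outcome, and that each of these steps misses it with probability $\Omega(pV)$, whatever happened earlier.

*Forced steps.* Before step $t$, the lowest $\ell=2L-1-t$ bits of $j$ are known. Suppose two useful values agree in these bits and differ in the next. Their difference is $2^\ell u$ with $u$ odd. Multiplying the usefulness conditions by $r/2^\ell$ gives
$$|ru-(c-c')2^{t+1}|<2^{t+2-L/2}.$$
For $1\le t\le L/2-2$, this forces $ru=(c-c')2^{t+1}$ and hence $4\mid r$. That is impossible, because $r$ divides $\operatorname{lcm}(N_1-1,N_2-1)$. So in each of at least $L/4$ steps, at most one outcome is compatible with a useful $j$.

*Typical bases.* Let $\Delta$ be the set of differences of two $L$-bit integers that differ in fewer than $L/100$ bits. Then
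$$|\Delta|\le\sum_{i<L/100}\binom Li2^i\le2^{L/10}.$$
Call $a$ *generic* if, modulo each of $N_1$ and $N_2$, it is neither $1$ nor a quotient of two elements of $\Delta$. The map $x\mapsto x^{2^t}$ is at most two-to-one modulo each prime. Hence all the $x^{2^t}$ are generic, except for a fraction $O(L2^{L/5-L/3})$ of bases.

For generic $a$, let $E$ be the set of $0<y<N$ such that $y$ and $ay\bmod N$ differ in fewer than $L/100$ bits. We claim that $E\cap aE=\emptyset$. If $y$ and $ay$ were both in $E$, there would be $D,D'\in\Delta$ with $D\equiv(a-1)y$ and $D'\equiv aD\pmod N$. Modulo a prime factor of $N$ that does not divide $y$, this gives $a\equiv D'/D$, a contradiction.

*One step.* Let $(1+\bar\omega U)/2$ be the Kraus operator of the acceptable outcome. Without errors, a work state $v$ gives the other outcome with probability
$$\Phi(v)=\tfrac14\|(U-\omega)|v,0\rangle\|^2.$$
Put $\Psi(v)=\Phi(v)+\frac1L\sum_i\Phi(Z_iv)$. We claim that, for every unit vector $v$ and every work qubit $i$,
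$$\Psi(v)+\Phi(X_iv)\ge10^{-4}.\tag{1}$$

By (a), both $\Phi$ and $\Psi$ are sums of separate contributions from the sectors $y=0$, $0<y<N$ and $y\ge N$. On the last sector, $\Phi$ is half the squared norm.

Let $u$ lie in the middle sector, and put $w=\sum_{y\notin E}|u_y|^2$. The restrictions of $Uu$ and $\omega u$ to $aE$ have squared norms $\|u\|^2-w$ and at most $w$, respectively. So $\sqrt{\|u\|^2-w}\le\sqrt w+2\sqrt{\Phi(u)}$, which gives
$$\|u\|^2\le3w+8\Phi(u).$$
Next, $U-Z_iUZ_i=(U-\omega)-Z_i(U-\omega)Z_i$. Applying this to $u$ gives
$$4\sum_{y:\ y_i\ne(ay\bmod N)_i}|u_y|^2\le8\Phi(u)+8\Phi(Z_iu).$$
Averaging over $i$ gives $w\le200\Psi(u)$. Therefore $\|u\|^2\le608\Psi(u)$.

Now write $v=v_0|0\rangle+v'$ with $v'\perp|0\rangle$. We have shown that $\Psi(v)\ge\|v'\|^2/608$, which proves (1) when $\|v'\|\ge1/4$. Otherwise $|v_0|>0.96$. The function $\sqrt\Phi$ is a seminorm bounded by the norm, and $\Phi(|2^i\rangle)=1/2$. Hence $\sqrt{\Phi(X_iv)}\ge0.96/\sqrt2-1/4>0.4$, and (1) follows again.

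*Combining the steps.* In a forced step, count only the cases with no error or with exactly one error of a type listed in (b). Since $(1-p)^V\ge1/4$ and $\eta pV/3\le1$, inequality (1) shows that the acceptable outcome is missed with probability at least $10^{-4}\eta pV/12$. By linearity this holds for mixed states too, and so it holds conditionally on all earlier outcomes. Multiplying over $L/4$ steps and using $\mu=2LVp$ proves the bound. ∎

In this range of $p$, polynomially many runs therefore produce a useful output if and only if $\mu=O(\log L)$. This does not contradict [2], which used the atypical period $r=6$ and allowed exponentially many runs.

## 5 Stability under a linear number of errors

By a *modular multiplication* we now mean the map
$$|u,v,w\rangle\mapsto|u,v,w\oplus(uv\bmod N)\rangle\qquad(u,v<N).$$
We assume that $N$ has no prime factor below $L$, which trial division ensures. Then $N$ has at most $L/\log_2L$ prime factors, so $|G|\ge N(1-1/\log_2L)\ge N/2$.

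**Theorem 2.** *For $L\ge32$ and any $x\in G$, there is a circuit of $O(L)$ blocks, with $O(\log L)$ blocks in each layer, that has the following properties.*

1. *Each block contains $O(1)$ modular multiplications and $O(L)$ other gates.*
2. *All classical processing takes expected polynomial time.*
3. *In the block model with $q\le10^{-4}$, each fraction $c/r$ with $0\le c<r$ is output with probability at least $0.99/r$.*

The output is thus within total variation distance $0.01$ of a uniformly random exact fraction $c/r$. For uniform $c$ and $c'$ we have $\gcd(c,c',r)=1$ with probability at least $6/\pi^2$. So the least common multiple of the denominators from two independent runs equals $r$ with probability above $1/2$.

### Registers and elementary operations

A *register* consists of two $L$-qubit strings. Its *valid* subspace is spanned by the states $|\underline y\rangle=|y\rangle|y^{-1}\bmod N\rangle$ with $y\in G$. The projection onto this subspace can be measured with $O(1)$ multiplications and comparisons.

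Define $U_g|\underline y\rangle=|\underline{gy}\rangle$. Given $g$ and $g^{-1}$, two multiplications perform $(y,0)\mapsto(y,gy)\mapsto(0,gy)$, so four perform $U_g$. The pair $(g,g^{-1})$ may itself be held in a valid quantum register. To control $U_g$ on a qubit, we load $(g,g^{-1})$ or $(1,1)$ into a scratch register according to that qubit, multiply, and unload.

For each character $\chi$ of $G$, define
$$|\chi\rangle=|G|^{-1/2}\sum_{y\in G}\overline{\chi(y)}\,|\underline y\rangle,\qquad\text{so that}\qquad U_g|\chi\rangle=\chi(g)|\chi\rangle .$$
These states form an orthonormal basis of the valid subspace, and $|\underline1\rangle=|G|^{-1/2}\sum_\chi|\chi\rangle$. We use three operations on them.

*Preparing a blank.* Put two strings $u,v$ into the uniform superposition. Measure whether both are less than $N$, and if so measure $w=uv\bmod N$. With probability $|G|^2/4^L\ge1/16$, the result is a unit. The state is then proportional to $\sum_{u\in G}|u\rangle|wu^{-1}\rangle$. Multiplying the second string by the classically computed $w^{-1}$ gives exactly $|G|^{-1/2}\sum_u|\underline u\rangle$, which we call a blank. A constant number of attempts makes the failure probability smaller than any chosen constant.

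*Copying.* Apply $|\underline y\rangle|\underline u\rangle\mapsto|\underline{yu^{-1}}\rangle|\underline u\rangle$ to a register and a blank. Since $U_{u^{-1}}|\chi\rangle=\overline{\chi(u)}|\chi\rangle$, this turns $|\chi\rangle$ into $|\chi\rangle|\chi\rangle$.

*Testing.* Let a qubit in $|+\rangle$ control a unitary, and measure that qubit in the $X$ basis. An eigenvector with eigenvalue $\lambda$ is unchanged and gives $+$ with probability $(1+\operatorname{Re}\lambda)/2$. Measuring in the $Y$ basis gives access to $\operatorname{Im}\lambda$ in the same way.

### Blocks

Put $\delta=10^{-4}$ and $n_0=2^{11}$. Write $\|\xi\|$ for the distance from a real number $\xi$ to the nearest integer, and write $\chi(g)=e^{2\pi i\theta_g}$. There are four types of block.

- **SEED** prepares $|\underline1\rangle$, copies it $n_0$ times and discards one register. If its blanks are prepared successfully, the result is the uniform mixture of the states $|\chi\rangle^{\otimes n_0}$.
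- **COPY** turns one register into seven, using six blanks.
- **VOTE** takes three registers and measures the validity of the first two. If both are valid, it makes 14 $X$-basis tests of $U_g\otimes U_{g^{-1}}$ on them, each with a fresh uniformly random $g\in G$. If both are valid and all tests give $+$, it outputs the first register. Otherwise it outputs the third.
- **READ$_g$** measures the validity of one register and, if it is valid, tests $U_g$ repeatedly in both bases. It outputs an estimate of $\theta_g$ modulo $1$.

SEED and COPY make enough attempts that they obtain all their blanks with probability at least $1-\delta$. READ makes enough tests that, on input $|\chi\rangle$, its estimate is within $1/16$ of $\theta_g$ with probability at least $1-\delta$. By Hoeffding's inequality a constant number suffices.

### The circuit

A *round* takes $n$ registers to $n'\in\{n,2n\}$ registers. It first applies COPY to each input. One copy of each input is set aside, and the other $6n$ copies are pooled. From the pool, $n'$ ordered triples are drawn uniformly without replacement, and VOTE is applied to each triple. Unused registers are discarded. We call these draws the *wiring*; they are made in advance, independently for each round.

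Set
$$b=\lceil\log_2L\rceil,\qquad T=\lceil2L/b\rceil,\qquad M=2^{b+4},$$
and let $k$ be the least power of two that is at least $480b$. Draw $e_1,\dots,e_k$ independently and uniformly from $\{0,\dots,M-1\}$.

The circuit starts with SEED. Doubling rounds then raise the number of registers from $n_0$ to $k$. These are followed by $T$ *reading rounds* with $n=n'=k$. In reading round $\tau=0,\dots,T-1$, the $i$th copy that was set aside goes to READ$_g$ with $g=x^{e_i2^{b\tau}}$. The total number of blocks is $O(kT)=O(L)$.

### Reduction to a classical process

Fix a character $\chi$. To each register attach the projector $\Pi=1-|\chi\rangle\langle\chi|$. To each output of READ$_g$ attach the indicator $\Pi$ that it is farther than $1/16$ from $\theta_g$. In both cases we call $\Pi=1$ *bad*.

For COPY and READ, let $h$ be the projector $\Pi$ of the input. For VOTE, let $h$ be the projector onto at least two bad inputs.

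**Lemma 3.** *Let $\Lambda$ be the channel of a sound COPY, READ or VOTE block. Let $\Pi_{\rm out}$ project onto at least one of its outputs being bad. Then*
$$\Lambda^\dagger(\Pi_{\rm out})\le\delta+(1-\delta)h.$$

*Proof.* For COPY, success in preparing the blanks is independent of the input. Given success, $|\chi\rangle$ is mapped to $|\chi\rangle^{\otimes7}$. The pullback of $\Pi_{\rm out}$ then lies between $0$ and $1$ and annihilates $|\chi\rangle$, so it is at most $h$. Failure has probability at most $\delta$, which gives the inequality.

For READ, the operator $\Lambda^\dagger(\Pi_{\rm out})$ preserves the valid subspace and is diagonal there in the character basis. Its eigenvalue on $|\chi\rangle$ is at most $\delta$, and its norm is at most $1$.

For VOTE, let $A$ be the effect operator for accepting the first two registers. It vanishes unless both are valid. On $|\psi\rangle|\psi'\rangle$, one test passes with probability
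$$\tfrac12+\tfrac12\operatorname{Re}\mathbb E_g\,\psi(g)\overline{\psi'(g)}.$$
So $A$ has eigenvalue $1$ on this state if $\psi=\psi'$, and $2^{-14}<\delta$ otherwise. The tests are diagonal in the character basis, so
$$\Lambda^\dagger(\Pi_{\rm out})=A\Pi_1+(1-A)\Pi_3,$$
and all these operators commute with $\Pi_1,\Pi_2,\Pi_3$. If only the first input is bad, the right-hand side is at most $\delta$. If only the second is bad, it is $0$. If the first two are both good, then $A=1$ and it is again $0$. In the remaining cases $h=1$. ∎

Now consider a classical process on the same network, in which each wire is either flagged or unflagged. A block *misfires* if it belongs to $\mathcal F$, and otherwise misfires independently with probability $\delta$. All outputs of a block are flagged if it misfires, or if $h=1$ when evaluated on the flags of its inputs. Otherwise none is flagged. The outputs of SEED are unflagged.

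**Lemma 4.** *Fix $\mathcal F$, the wiring and the exponents, and suppose SEED outputs $|\chi\rangle^{\otimes n_0}$. Any increasing event of the set of bad readings has probability at most that of the same event for the set of flagged readings.*

*Proof.* Order the blocks in time and work backwards. Let $f$ be an increasing function of the flags on the wires present after some block. Regard $f$ as an operator by substituting the commuting projectors $\Pi$.

Let $f_0$ and $f_1$ be $f$ with all outputs of this block set to $0$ and to $1$, respectively. They act only on the other wires, and
$$f\le f_0+(f_1-f_0)\otimes\Pi_{\rm out}\le f_1,\qquad f_1-f_0\ge0.$$
For a sound block, Lemma 3 gives
$$\Lambda^\dagger(f)\le f_0+(f_1-f_0)\otimes\bigl(\delta+(1-\delta)h\bigr).$$
For a faulty block, $\Lambda^\dagger$ is positive and unital and acts trivially on the other wires. Hence $\Lambda^\dagger(f)\le f_1$, with the identity on the faults' shared memory.

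In both cases the upper bound is the conditional expectation of $f$ in the classical process, given the flags before the block. It is again an increasing function. We may therefore repeat the argument back to the initial state, on which every $\Pi$ is $0$. ∎

No assumption has been made about the state of the bad registers. They may be invalid, entangled with each other, or in coherent superposition with $|\chi\rangle$.

**Lemma 5.** *Let $q\le10^{-4}$. Except with probability $0.004$, every reading round of the classical process has at most $k/60$ flagged readings.*

*Proof.* Any $u$ given blocks all misfire with probability at most $(q+\delta)^u$. Among $n$ given blocks, take $u=\lfloor n/240\rfloor+1$. The probability that more than $n/240$ of them misfire is at most
$$\binom nu(q+\delta)^u\le\bigl(240e\cdot2\cdot10^{-4}\bigr)^u\le3^{-n/240}.$$
In each round we exclude this event for the COPY blocks, for the READ blocks, and, with $n'$ in place of $n$, for the VOTE blocks.

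Suppose that at most $n/120$ inputs of a round are flagged. Then at most $n/80$ COPY blocks have flagged outputs. So at most $n/80+n/240=n/60$ readings are flagged, and at most a fraction $1/80$ of the pool is flagged.

The wiring of the round is independent of the flags in its pool. Thus any $u$ given triples each contain at least two flags with probability at most $(3/80^2)^u$. With $u=\lfloor n'/240\rfloor+1$, the probability that more than $n'/240$ triples do so is at most
$$\binom{n'}u\Bigl(\frac3{80^2}\Bigr)^u\le\Bigl(\frac{720e}{6400}\Bigr)^u\le3^{-n'/240}.$$
Excluding this event too, at most $n'/120$ outputs are flagged, and the induction continues.

The excluded events in the doubling rounds have total probability at most $4\sum_{i\ge0}3^{-2^in_0/240}<0.001$. For the reading rounds we use $T\le2^b$, $k\ge480b$ and $b\ge5$. Their total is at most $4\cdot2^b\cdot9^{-b}<0.003$. ∎

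### Decoding

**Lemma 6.** *Except with probability $10^{-9}$ over $e_1,\dots,e_k$, the following holds for every $\chi$. If each reading round has at most $k/60$ bad readings, then a polynomial-time algorithm recovers $\theta_x$ exactly.*

*Proof.* Let $\Gamma$ be the set of multiples of $1/(32M)$ modulo $1$. Take $\xi\in\Gamma$ with $\|\xi\|\ge2^{-b-3}$. Summing a geometric series gives
$$\bigl|\mathbb E\cos(2\pi e_i\xi)\bigr|\le\frac1{2M\|\xi\|}\le\frac14.$$
If $\rho=\Pr[\|e_i\xi\|\le1/6]$, this expectation is at least $\rho/2-(1-\rho)$. Hence $\rho\le5/6$. By Hoeffding's inequality and a union bound, the following fails with probability at most $2^{b+9}e^{-k/72}<10^{-9}$:

$(*)$ For every such $\xi$, more than $k/12$ indices $i$ satisfy $\|e_i\xi\|>1/6$.

Put $\varphi_\tau=2^{b\tau}\theta_x$. A good $i$th reading in round $\tau$ lies within $1/16$ of $e_i\varphi_\tau$. Say that $\varphi\in\Gamma$ *fits* the $i$th reading if that reading lies within $1/12$ of $e_i\varphi$. Search the $O(L)$ points of $\Gamma$ for a point $\hat\varphi_\tau$ that fits the most readings.

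Let $\varphi^*$ be a point of $\Gamma$ nearest to $\varphi_\tau$. Since $1/16+1/64<1/12$, it fits every good reading. So $\hat\varphi_\tau$ and $\varphi^*$ both fit all but at most $k/30$ of the readings. For those they both fit, $\|e_i(\hat\varphi_\tau-\varphi^*)\|\le1/6$. By $(*)$, $\|\hat\varphi_\tau-\varphi^*\|<2^{-b-3}$, and therefore
$$\|\hat\varphi_\tau-\varphi_\tau\|<2^{-b-2}.$$

Set $\tilde\varphi_{T-1}=\hat\varphi_{T-1}$. Working downwards, let $\tilde\varphi_\tau$ be the solution of $2^b\tilde\varphi_\tau\equiv\tilde\varphi_{\tau+1}\pmod1$ nearest to $\hat\varphi_\tau$.

Suppose $\tilde\varphi_{\tau+1}$ has error $\varepsilon<1/4$. Then one solution is at distance $2^{-b}\varepsilon$ from $\varphi_\tau$, and so at distance less than $2^{-b-1}$ from $\hat\varphi_\tau$. The solutions are $2^{-b}$ apart, so this one is chosen. By induction,
$$\|\tilde\varphi_0-\theta_x\|<2^{-bT-2}\le2^{-2L-2}.$$
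Since $\theta_x$ has denominator less than $2^L$, continued fractions recover it. ∎

*Proof of Theorem 2.* Properties 1 and 2 follow from the construction. For property 3, exactly $|G|/r$ characters have $\theta_x=c/r$. A sound SEED that obtains its blanks gives each character weight $1/|G|$.

For each such character, Lemmas 4 and 6 bound the probability of the correct output from below by the probability that four events all occur:

- SEED is sound;
- SEED obtains its blanks;
- $(*)$ holds;
- the conclusion of Lemma 5 holds.

These events do not depend on $\chi$. By a union bound, they all occur with probability at least $1-q-\delta-10^{-9}-0.004>0.99$. ∎

## 6 Required component precision

**Corollary 7.** *There is an absolute constant $C>0$ such that the output guarantee of Theorem 2 holds in the discrete model in each of the following cases.*

1. *Arbitrary pairs of qubits can interact, and $p\le C/(L\log^2L\log\log L)$.*
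2. *The qubits form an LNN array, and $p\le C/L^3$. This circuit has $O(L\log L)$ qubits and $n_p=O(L^4)$.*

*In both cases, at the largest permitted $p$ a run contains $\Theta(L)$ errors on average.*

*Proof.* Pad the blocks with idle steps so that those in a layer have equal duration, independent of random choices and measurement outcomes. It then suffices to bound the number $V$ of locations per block and to take $p\le10^{-4}/V$. There are $\Theta(L)$ blocks, which gives the last claim.

For case 1, integer multiplication has Boolean circuits of size $S=O(L\log L\log\log L)$ and depth $O(\log L)$ [22]. Fan-out can be bounded at constant cost in both size and depth [23]. Reduction modulo $N$ takes $O(1)$ further multiplications, using the precomputed constant $\lfloor4^L/N\rfloor$. Computing, copying out and uncomputing gives a reversible circuit on $O(S)$ qubits of depth $O(\log L)$. Comparisons, register swaps and the fan-out of control qubits fit within the same bounds. Hence $V=O(S\log L)$.

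For case 2, schoolbook multiplication and long division use $O(L)$ qubits and $O(L)$ controlled additions and shifts. With ripple-carry adders, each of these has depth $O(L)$ on a line. A block therefore has $O(L^3)$ locations.

Between layers, odd-even transposition sorting rearranges the $O(L\log L)$ qubits in a fixed number $O(L\log L)$ of steps. An error during this routing is equivalent to an error at the output of the block that produced the affected qubit. Charging it to that block adds $O(L^2\log L)$ locations, so $V=O(L^3)$. ∎

The table compares the error rates at which constant success probability is guaranteed without encoding. It assumes fast arithmetic and omits logarithmic factors.

| Subroutine | Fault probability per multiplication | Error rate per component |
|---|---|---|
| Shor [1] | $L^{-1}$ | $L^{-2}$ |
| Regev, with robust post-processing [7, 8] | $L^{-1/2}$ | $L^{-3/2}$ |
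| Theorem 2 | constant | $L^{-1}$ |

Case 2 of the corollary can be compared directly with [2], whose circuits also have $n_p$ of order $L^4$. At $p=C/L^3$ with $C$ small, Theorem 1 shows that the standard circuit gives a useful output with probability $e^{-\Theta(L)}$ on typical inputs. The new circuit gives an exact fraction with probability $0.99$.

## 7 Conclusion

The linear error tolerance suggested in [2] for merely observing quantum processing can be obtained for efficient factoring, with a constant-factor increase in the number of multiplications. It requires a change of circuit, since under the hypotheses of Theorem 1 the standard one tolerates only logarithmically many errors. The redundancy needed is classical in kind: a logarithmic number of copies of one character, maintained by majority vote using ordinary arithmetic.

The results are asymptotic. The constants are large and have not been optimised, so we claim no saving at cryptographic sizes. The new subroutine uses a factor of order $\log L$ more qubits than Shor's, and its runs are longer than Regev's. Theorem 1 concerns outputs near the peaks and does not exclude every other form of post-processing. It remains open whether any method with unencoded arithmetic can factor general integers at an error rate substantially above $1/L$.
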